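# A short proof of the classification of rank two almost Fano bundles on projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yasutake's classification of rank two bundles on $\mathbb P^n$ whose projectivization has nef and big anticanonical class. The proof uses no earlier classification of bundles or of Fano varieties, and no Mori theory. One numerical inequality, valid in every dimension, replaces the splitting theorems used before. We also correct two entries of the list, and give a brief proof that the base of an almost Fano bundle is almost Fano.

## 1. Results and earlier work

We work over $\mathbb C$. A smooth projective variety $X$ is *almost Fano* if $-K_X$ is nef and big. A vector bundle $E$ is *almost Fano*, or *Fano*, if the variety $\mathbb P(E)$ of its one-dimensional quotients is. A rank two bundle on $\mathbb P^n$ is *normalized* if $c_1\in\{0,-1\}$. A normalized bundle is stable exactly when $H^0(E)=0$.

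We prove both main theorems of [Y].

**Theorem A.** *If a smooth projective variety $M$ carries an almost Fano bundle, then $M$ is almost Fano.*

**Theorem B.** *Let $E$ be a normalized rank two almost Fano bundle on $\mathbb P^n$, $n\ge2$, that is not Fano. Then $E$ is one of the following:*

1. *$\mathcal O(a)\oplus\mathcal O(b)$ with $a-b=n+1$;*
2. *a stable bundle on $\mathbb P^3$ with $c_1=0$, $c_2=2$;*
3. *a stable bundle on $\mathbb P^3$ with $c_1=0$, $c_2=3$;*
4. *a bundle on $\mathbb P^2$ given by an extension $0\to\mathcal O\to E\to\mathcal I_p(-1)\to0$, where $p$ is a point;*
5. *a stable bundle on $\mathbb P^2$ with $c_1=-1$, $2\le c_2\le6$;*
6. *a stable bundle on $\mathbb P^2$ with $c_1=0$, $4\le c_2\le6$.*

On $\mathbb P^1$ every bundle splits, and only (1) occurs. Section 6 shows that every case occurs, for every listed value of $c_2$.

### Two corrections

The statement in the arXiv version of [Y] differs from the above in two places, and both changes are necessary.

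- Its item (1) has $a-b=n$. That bundle is Fano. This is a misprint, as [Y, Proposition 2.1] has the correct value.
- Its item (5) stops at $c_2=5$, as does the list in [JP]. The value $c_2=6$ does occur. It gives almost del Pezzo threefolds of degree one, which appear in [P] and [KP]. We construct them in Section 6.

### Earlier proofs

Rank two Fano bundles on projective spaces were classified by Szurek–Wiśniewski [SW1, SW2] and Ancona–Peternell–Wiśniewski [APW]. For Theorem B the only proof I know is Yasutake's, which is still the reference in recent work [FHI, T]. It depends on the following.

- For $n\ge4$: a global generation lemma and the splitting theorems of [APW], with separate results for $n=4$ and $n=5$.
- For $n=3$ and odd $c_1$: the argument of [SW1, Theorem 2.2].
- For $n=2$: Langer's classification [La] for odd $c_1$, and the analysis of base loci in [SW2] for even $c_1$.

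Muñoz, Occhetta and Solá Conde proved further splitting theorems under weakened Fano hypotheses. They use vanishing theorems and Schur polynomial computations in [MOS1], and families of rational curves in [MOS2].

Yasutake proves Theorem A using the cone theorem, the base point free theorem and rational connectedness. Fujino and Gongyo [FG] prove it for all smooth morphisms by Hodge theory.

### What is new

The contribution is the proof. Its main simplifications are these.

- Inequality (7) bounds the degree of the zero scheme of a section by $\left(\frac{n+1}{2n}\right)^2<1$. This settles $c_2\le0$ in all dimensions at once.
- On $\mathbb P^3$, odd $c_1$ with $c_2>0$ is excluded by one Chern class on the Grassmannian of lines.
- Theorem A follows directly from one push-forward identity.

Several devices are borrowed. Producing sections by Riemann–Roch and Le Potier vanishing, and testing them on lines, is standard in this subject [SW1, APW, Y]. The angle estimate (8) is a known consequence of the positivity of Segre classes; compare [APW, MOS2]. Studying jumping lines through direct images on the Grassmannian is classical; see [OSS].

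### Tools

The proofs of Theorems A and B use Riemann–Roch (in the forms of Hirzebruch and Grothendieck), Serre duality, base change, and the basic properties of nef and big divisors. They also use two textbook theorems.

- **Le Potier** [L, Theorem 7.3.5]. If $V$ is an ample rank two bundle on a smooth projective variety, then $H^i(K\otimes V)=0$ for $i\ge2$.
- **Castelnuovo–Mumford** [L, Theorem 1.8.3]. If a coherent sheaf $V$ on $\mathbb P^n$ satisfies $H^i(V(-i))=0$ for all $i\ge1$, then $V$ is globally generated.

## 2. Proof of Theorem A

Let $E$ have rank $r$, let $\pi:X=\mathbb P(E)\to M$ be the projection, and let $\xi$ be the tautological class. Put
$$L=-\tfrac1rK_X=\xi-\tfrac1r\pi^*(K_M+c_1(E)).$$
From $\pi_*\xi^{r-1}=1$ and $\pi_*\xi^r=c_1(E)$ we get
$$\pi_*L^{r-1}=1,\qquad \pi_*L^r=-K_M .$$
Since $L$ is nef, $-K_M\cdot C=L^r\cdot\pi^{-1}(C)\ge0$ for every curve $C\subset M$. So $-K_M$ is nef.

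Since $L$ is big, we can write $L\equiv\pi^*A+D$, with $A$ a small ample $\mathbb Q$-divisor on $M$ and $D$ an effective $\mathbb Q$-divisor on $X$. Then
$$-K_M\equiv A+\pi_*(L^{r-1}\cdot D).$$
The last term is a limit of effective classes, because $L$ is a limit of ample classes. So $-K_M$ is big. ∎

## 3. Notation and basic inequalities

In Sections 3–5, $E$ is a normalized rank two almost Fano bundle on $\mathbb P^n$, $n\ge2$. Write $c=c_1(E)$ and $d=c_2(E)$. Let $H$ denote the hyperplane class and its pull-back to $X=\mathbb P(E)$. Put
$$m=\frac{n+1}2,\qquad \delta=\sqrt{\frac{c^2}4-d},\qquad x=\xi-\frac c2H,\qquad L=-\frac12K_X=x+mH .$$
We take $\delta\ge0$ if $d\le0$, and $\delta$ on the positive imaginary axis if $d\ge1$.

**Intersection numbers.** We have $x^2=\delta^2H^2$, $xH^n=1$ and $H^{n+1}=0$. Hence $L^j=A_jH^j+B_j\,xH^{j-1}$, where
$$A_j=\sum_{i\text{ even}}\binom ji m^{j-i}\delta^i,\qquad B_j=\sum_{i\text{ odd}}\binom ji m^{j-i}\delta^{i-1}.$$
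These satisfy $A_j\pm\delta B_j=(m\pm\delta)^j$. Since $B_j=L^jH^{n+1-j}$ and $L$ is nef and big,
$$B_1,\dots,B_n\ge0,\qquad B_{n+1}>0. \tag{1}$$

**Cohomology.** The Chern roots of $E$ are $c/2\pm\delta$, so Riemann–Roch reads
$$\chi(E(t))=P\!\left(t+\tfrac c2+\delta\right)+P\!\left(t+\tfrac c2-\delta\right),\qquad P(y)=\frac{(y+1)\cdots(y+n)}{n!}. \tag{2}$$
As $X$ has Picard number two, a positive combination of two independent nef classes is ample. So $x+sH$ is ample for $s>m$. Le Potier's theorem for $E(t+n+1)$ gives
$$H^i(E(t))=0\quad\text{for } i\ge2\text{ and } t+\tfrac c2>-m. \tag{3}$$
In this range $h^0(E(t))\ge\chi(E(t))$.

**Lines.** A quotient $E|_\ell\to\mathcal O_\ell(b)$ on a line $\ell$ defines a curve in $X$. Its $L$-degree is nonnegative, so
$$b-\tfrac c2+m\ge0. \tag{4}$$

**Sections.** Suppose $H^0(E)\neq0$. Let $k\ge0$ be maximal with $H^0(E(-k))\ne0$, and put $\kappa=k-c/2\ge0$. By maximality, the zero scheme $Z$ of a nonzero section of $E(-k)$ is empty or a local complete intersection of codimension two. We have
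$$0\to\mathcal O(k)\to E\to\mathcal I_Z(c-k)\to0,\qquad \deg Z=c_2(E(-k))=\kappa^2-\delta^2 .$$
If a line $\ell\not\subset Z$ meets $Z$ in length $\lambda\ge0$, then $E|_\ell$ has the quotient $\mathcal O_\ell(c-k-\lambda)$. So (4) gives
$$\kappa+\lambda\le m. \tag{5}$$
The class $\xi-kH=x-\kappa H$ is effective. Intersecting it with $L^n$ gives
$$\kappa B_n\le A_n. \tag{6}$$

## 4. The case $c_2\le0$: the bundle splits

Here $\delta$ is real. The polynomial $y\mapsto P(c/2+y)$ has positive coefficients, and its odd terms cancel in (2). So $\chi(E)>0$, and $H^0(E)\ne0$ by (3).

Take $\kappa$ and $Z$ as above. From $\deg Z\ge0$ and (5) we get $0\le\delta\le\kappa\le m$. Also $B_n\ge nm^{n-1}$, since all terms of $B_n$ are nonnegative. Now (6) gives
$$\deg Z=\kappa^2-\delta^2\ \le\ \frac{A_n^2-\delta^2B_n^2}{B_n^2}\ =\ \frac{(m^2-\delta^2)^n}{B_n^2}\ \le\ \frac{m^2}{n^2}\ <\ 1. \tag{7}$$
So $Z$ is empty and $E$ is an extension of line bundles. Line bundles on $\mathbb P^n$ have no $H^1$, so $E=\mathcal O(a)\oplus\mathcal O(b)$ with $a\ge b$.

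For this bundle, $L$ is nef exactly when $a-b\le n+1$, and ample exactly when $a-b<n+1$. Thus $E$ is Fano or is as in item (1).

## 5. The case $c_2\ge1$

Write $m+\delta=\rho e^{i\theta}$ with $0<\theta<\pi/2$. Then $B_j=\rho^j\sin(j\theta)/|\delta|$. The sequence $\theta,2\theta,\dots$ cannot jump over the interval $(\pi,2\pi)$, so (1) forces $(n+1)\theta<\pi$. That is,
$$4d-c^2<(n+1)^2\tan^2\frac{\pi}{n+1}. \tag{8}$$
The right side decreases with $n$. For $n=2,3,4,5$ it equals $27$, $16$, $13.19\ldots$, $12$.

If $H^0(E)\ne0$, then $Z$ is nonempty, because $\deg Z=\kappa^2-\delta^2>0$.

### 5.1. Dimension $n\ge4$ is impossible

By (8), $d\le3$. On a linear subspace $\mathbb P^4$, formula (2) gives
$$\chi\bigl(E|_{\mathbb P^4}(-2)\bigr)=\frac{d(d+1-c)}{12}.$$
For $1\le d\le 3$ this is an integer only when $(c,d)=(0,3)$. Then (8) forces $n=4$, and $\chi(E(-2))=1$.

By (3), $E(-2)$ has a nonzero section, so $\kappa\ge2$. Apply (5) to a line joining a point of $Z$ to a point outside $Z$. It gives $3\le5/2$, a contradiction.

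### 5.2. The case $n=3$, $c=-1$ is impossible

By (2), $\chi(E(-1))=-d/2$. Together with (8), this gives $d=2u$ with $u\in\{1,2\}$.

Let $G$ be the Grassmannian of lines in $\mathbb P^3$, and let $p,q$ be the projections from the incidence variety to $\mathbb P^3$ and $G$. By (4), both summands of $E(1)|_\ell$ have degree at least $-1$ on every line $\ell$. Hence $R^1q_*p^*E(1)=0$, and $W=q_*p^*E(1)$ is a vector bundle of rank three. In particular $c_4(W)=0$.

We now compute $c_4(W)$. We have
$$\operatorname{ch}E(1)=(1-3u)e^{H}+(1+7u)-5u\,e^{-H}+u\,e^{-2H},$$
since both sides equal $2+H+(1-4u)H^2/2+(1-6u)H^3/6$.

Let $0\to S\to\mathcal O_G^4\to Q\to0$ be the tautological sequence, with $Q=q_*p^*\mathcal O(1)$. Put $\sigma=c_1(Q)$ and $\tau=c_2(S)$. The total Chern class satisfies $c(Q)^{-1}=1-\sigma+\tau$, and $\sigma^2\tau=\tau^2=1$.

In $K$-theory, $Rq_*p^*$ sends $\mathcal O(1),\mathcal O,\mathcal O(-1),\mathcal O(-2)$ to $[Q]$, $[\mathcal O_G]$, $0$, $-[\det Q^\vee]$, respectively. By Grothendieck–Riemann–Roch, $\operatorname{ch}(Rq_*p^*V)$ depends linearly on $\operatorname{ch}V$. Therefore
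$$c(W)=\frac{(1-\sigma+\tau)^{3u-1}}{(1-\sigma)^{u}}=
\begin{cases}(1-\sigma)+2\tau+\tau^2,&u=1,\\[2pt]
(1-\sigma)^3+5\tau(1-\sigma)^2+10\tau^2,&u=2.\end{cases}$$
So $c_4(W)$ is $1$ or $15$, a contradiction.

### 5.3. Recognizing Fano bundles

**Lemma.** *The bundle $E$ is Fano in each of these cases:*

*(a) $E(1)$ is globally generated;*

*(b) $n\le3$, $H^0(E)=0$ and $\chi(E)=0$.*

*Proof.* In case (a), $L=(\xi+H)+(m-1-c/2)H$ is a positive combination of two independent nef classes, so it is ample.

In case (b), (3) gives $H^1(E)=0$. By Serre duality, $H^n(E(1-n))=H^0(E(-c-2))^\vee=0$. If $n=3$, then also $H^2(E(-1))=0$ by (3). So $E(1)$ is globally generated by Castelnuovo–Mumford, and (a) applies. ∎

### 5.4. The case $n=3$, $c=0$

By (8), $d\le3$. Suppose $H^0(E)\ne0$. Then (6) reads $k(12-d)\le8-6d$, so $k=0$ and $d=1$. Thus $Z$ has degree one and is a line. Its normal bundle $E|_Z$ has degree $0$, whereas the normal bundle of a line in $\mathbb P^3$ has degree $2$. This contradiction shows that $E$ is stable.

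Since $\chi(E)=2-2d$, the Lemma shows that $E$ is Fano if $d=1$. The remaining values give items (2) and (3).

### 5.5. The case $n=2$

By (8), $d\le6$.

**Suppose $H^0(E)\ne0$.** By (5), $\kappa+\lambda\le3/2$ for every line. Every subscheme of length two lies on a line, so $Z$ is a single reduced point $p$. A line through $p$ then gives $k=0$. Thus
$$0\to\mathcal O\to E\to\mathcal I_p(c)\to0 .$$
For $c=-1$ this is item (4). For $c=0$ the sequence shows that $E(1)$ is globally generated, so $E$ is Fano.

**Suppose $H^0(E)=0$.** Then $E$ is stable, and $\chi(E)=2+c-d\le0$ by (3). If equality holds, $E$ is Fano by the Lemma. This leaves items (5) and (6), and the pair $(c,d)=(0,3)$. We show that in this last case $E$ is Fano.

Here $\chi(E(1))=3$, so $E(1)$ has a nonzero section. Since $H^0(E)=0$, its zero scheme $Y$ is finite, of length $c_2(E(1))=4$, and
$$0\to\mathcal O\to E(1)\to\mathcal I_Y(2)\to0 .$$
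A line $\ell$ meeting $Y$ in length $\lambda$ gives a quotient $\mathcal O_\ell(1-\lambda)$ of $E|_\ell$. So $\lambda\le2$ by (4).

Choose two independent conics containing $Y$. Suppose they have a common factor, so that their equations are $fg_1$ and $fg_2$ with $f,g_1,g_2$ linear. The principal ideal $f\mathcal O_Y$ is then killed by the ideal $(g_1,g_2)$ of a point, so it has length at most one. The line $f=0$ then meets $Y$ in length at least three, which is impossible.

Hence the two conics meet in a scheme of length four, which must be $Y$. So $\mathcal I_Y(2)$ is globally generated. Since $H^1(\mathcal O)=0$, so is $E(1)$, and $E$ is Fano.

This completes the proof of Theorem B. ∎

## 6. Every case occurs

This section is not used in the proofs above. It shows that the list is sharp.

For item (1), $L$ is nef and not ample, and $L^{n+1}=(n+1)^n>0$.

For item (4), the Serre construction [OSS, I.5] gives a locally free extension. The bundle $E(2)$ is globally generated and $L^3=6$. A line through $p$ gives equality in (4), so $E$ is not Fano.

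For each remaining entry we construct a bundle with the given Chern classes and with $L$ nef. This suffices, for three reasons.

- $L$ is big, because $L^{n+1}$ equals $32-8d$, $7-d$ or $27/4-d$ when $(n,c)$ is $(3,0)$, $(2,-1)$ or $(2,0)$.
- The bundle is stable by Sections 5.4 and 5.5, since $d\ge2$.
- It is not Fano. By [SW1, SW2], a normalized rank two Fano bundle has $d\le1$ in the first two cases and $d\le3$ in the third.

### Item (5)

Let $Y\subset\mathbb P^2$ consist of $d+2$ general points, where $2\le d\le6$. The Cayley–Bacharach condition for $K_{\mathbb P^2}(3)=\mathcal O$ holds trivially. So the Serre construction gives a bundle
$$0\to\mathcal O\to F\to\mathcal I_Y(3)\to0 .$$
The blow-up of $Y$, with exceptional divisor $R$, is a del Pezzo surface, so $3H-R$ is ample.

A nonconstant map $f$ from a smooth projective curve to $\mathbb P^2$ lifts to the blow-up, with image not contained in $R$. Then $f^*F$ is an extension of the pull-backs of $\mathcal O(3H-R)$ and $\mathcal O(R)$, both of nonnegative degree. So $F$ is nef. The bundle $E=F(-2)$ has Chern classes $(-1,d)$, and $L=\xi+2H$ is nef.

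### Facts about K3 surfaces

The last two constructions use the following standard results; see [Hu, Chapters 2, 8 and 14].

- (Nikulin, Morrison.) Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface. After applying an isometry, a given class $h$ with $h^2>0$ is nef. It is then ample if no class of square $-2$ is orthogonal to it.
- A class $v$ with $v^2\ge0$ and $vh>0$ is nef if it is nonnegative on all $(-2)$-curves. A nef class of square zero is base point free.
- (Saint-Donat.) An ample class $h$ is base point free if no class $v$ has $v^2=0$ and $vh=1$. If $h^2=4$, it is very ample if no class has $v^2=0$ and $vh\in\{1,2\}$.

### Items (2) and (3)

For $d=3$ this is Yasutake's construction. Put $a=d+4\in\{6,7\}$. Take a K3 surface $T$ whose Picard lattice has a basis $h,e$ with
$$h^2=4,\qquad he=a,\qquad e^2=0,$$
and with $h$ nef. Since $(sh+te)^2=2s(2s+at)$, no class has square $-2$, and every class of square zero has degree divisible by $a$. So $h$ embeds $T$ as a quartic in $\mathbb P^3$, the classes $e$ and $4h-e$ are nef, and two sections generate $\mathcal O_T(e)$.

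The kernel of $\mathcal O_{\mathbb P^3}^2\to\mathcal O_T(e)$ is locally free. Its dual $F$ has $c_1=4$ and $c_2=a$, and fits in
$$0\to\mathcal O^2\to F\to\mathcal O_T(4h-e)\to0 .$$
On any curve, a quotient line bundle of $F$ either receives a nonzero map from $\mathcal O^2$ or is a quotient of the pull-back of $\mathcal O_T(4h-e)$. So $F$ is nef. The bundle $E=F(-2)$ has Chern classes $(0,d)$, and $L=\xi+2H$ is nef.

### Item (6)

The value $d=6$ is left open in [Y]. I make no priority claim for it: these are the invariants of the Bordiga scroll, whose omission from earlier lists of almost Fano threefolds is noted in [CM].

Let $d\in\{4,5,6\}$ and $N=9+4d\in\{25,29,33\}$. Take a K3 surface $T$ whose Picard lattice has a basis $h,\eta$ with
$$h^2=2,\qquad h\eta=3,\qquad \eta^2=-2d,$$
and with $h$ nef. For $v=sh+t\eta$ and $w=vh$ we have $2v^2=w^2-Nt^2$. So $h$ is ample and base point free, and defines a finite double cover $f:T\to\mathbb P^2$.

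The bundle $E=f_*\mathcal O_T(\eta)$ satisfies $\chi(E(j))=(j+1)(j+2)-d$, so its Chern classes are $(0,d)$. The surjection $f^*E\to\mathcal O_T(\eta)$ embeds $T$ in $X=\mathbb P(E)$ as a divisor of relative degree two. By adjunction its class is $2\xi+3H=-K_X$. It therefore suffices to show that $D=-K_X|_T=2\eta+3h$ is nef.

We have $D^2=54-8d>0$ and $Dh=12$. A $(-2)$-curve $v$ has $w>0$ and $w^2=Nt^2-4$, so $t\ne0$. Moreover $Dv=6w-Nt$, and
$$(6w)^2-(Nt)^2=N(36-N)t^2-144 .$$
This is positive unless $N=33$ and $t=\pm1$, which would require $w^2=29$. So $Dv>0$, and $D$ is nef. ∎

## References

[APW] V. Ancona, T. Peternell, J. Wiśniewski, *Fano bundles and splitting theorems on projective spaces and quadrics*, Pacific J. Math. 163 (1994).

[CM] J. Cutrone, N. Marshburn, *Towards the classification of weak Fano threefolds with $\rho=2$*, arXiv:1009.5036.

[FG] O. Fujino, Y. Gongyo, *On images of weak Fano manifolds*, arXiv:1003.1483.

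[FHI] T. Fukuoka, W. Hara, D. Ishikawa, *Rank two weak Fano bundles on Fano threefolds of Picard rank one*, arXiv:2505.03263.

[Hu] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[JP] P. Jahnke, T. Peternell, *Almost del Pezzo manifolds*, arXiv:math/0612516.

[KP] A. Kuznetsov, Yu. Prokhorov, *On higher-dimensional del Pezzo varieties*, arXiv:2206.01549.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer, 2004.

[La] A. Langer, *Fano 4-folds with scroll structure*, Nagoya Math. J. 150 (1998).

[MOS1] R. Muñoz, G. Occhetta, L. Solá Conde, *Uniform vector bundles on Fano manifolds and applications*, arXiv:0911.2606.

[MOS2] R. Muñoz, G. Occhetta, L. Solá Conde, *On rank 2 vector bundles on Fano manifolds*, Kyoto J. Math. 54 (2014); arXiv:1104.1490.

[OSS] C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.

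[P] Yu. Prokhorov, *G-Fano threefolds, I*, arXiv:1012.4959.

[SW1] M. Szurek, J. Wiśniewski, *Fano bundles over $\mathbb P^3$ and $Q_3$*, Pacific J. Math. 141 (1990), 197–208.

[SW2] M. Szurek, J. Wiśniewski, *Fano bundles of rank 2 on surfaces*, Compositio Math. 76 (1990).

[T] Y. Takahashi, *Rank-two weak Fano bundles on a four-dimensional quadric hypersurface $Q^4$*, arXiv:2608.13916.

[Y] K. Yasutake, *On the classification of rank 2 almost Fano bundles on projective space*, arXiv:1004.2544.
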